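\documentclass[12pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tow}{\operatorname{tow}}
\newcommand{\rvalg}{\ensuremath{\mathcal{A}_{\mathrm{rv}}}}

\begin{document}

\title{A Short Proof of Optimal Rendezvous in Labeled Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two identical deterministic agents are placed at distance $D$ in an infinite line whose nodes carry distinct positive integers. They wake up at arbitrary times and must meet at a node. Let $\ell$ be the larger of their starting labels. Miller and Pelc proved that the optimal meeting time is $\Theta(D\log^*\ell)$ when $D$ is known, and that $O(D^2(\log^*\ell)^3)$ rounds suffice when it is not. Bourreau, Narayanan and Nolin improved the latter bound to $O(D\log^*\ell)$. We give a short, self-contained proof of all these results. The main tool is a single recurrence, which alternates the Cole--Vishkin rule with taking minima over a sliding window. It produces landmarks at any prescribed scale, and it replaces both the early-stopping colouring algorithm and the hierarchy of ruling sets of the earlier proofs. The agents visit landmarks on a timetable that does not depend on the labels, and the pigeonhole principle shows that at some point they choose the same one.
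\end{abstract}

%--------------------------------------------------
\section{Introduction}
%--------------------------------------------------

\subsection{Background}

In the \emph{rendezvous} problem, two mobile agents that cannot communicate have to reach the same node of a graph at the same time. If the graph is finite and its nodes have distinct labels, both agents can explore it and go to the smallest label. This is wasteful when they start close to each other, and impossible when the graph is infinite. Miller and Pelc \cite{MP} asked how quickly nearby agents can meet in an infinite labeled line. The answer is now known, and the purpose of this paper is to give it a simple proof.

\subsection{Model and problem description}

We use the model of \cite{MP}. A \emph{labeled line} is a two-way infinite path in which each node $v$ has a distinct positive integer label $\lambda(v)$. The two ports at each node are numbered $0$ and $1$ arbitrarily. Two agents with unlimited memory run the same deterministic algorithm in synchronous rounds. In a round, an agent waits or traverses one edge. It sees the label of its current node and the port by which it entered. It can therefore keep its direction or reverse it, but the two agents need not agree on left and right.

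An adversary chooses the starting nodes, at distance $D\ge1$, and the wake-up times, which differ by a \emph{delay} $\tau\ge 0$. Each agent counts rounds from its own wake-up. A sleeping agent stays at its starting node and can be met there. Crossing inside an edge does not count as a meeting. The \emph{time} of rendezvous is measured from the earlier wake-up. We write $\ell$ for the larger label of the two starting nodes.

There are three scenarios. In the \emph{canonical line}, each agent knows its position relative to the smallest-labeled node. In the other two, the labeling is arbitrary and unknown, and the agents either know $D$ or do not.

Logarithms are to base $2$. Let $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$. Then $\log^* n$ is the least $h\ge 0$ such that $n\le\tow(h)$. Once an orientation has been fixed, we identify the nodes with the integers, and intervals are sets of integers.

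\subsection{Our results}

We prove the following three bounds.
\begin{itemize}
\item With no initial knowledge and any delay, the agents can meet in time $O(D\log^*\ell)$ (Theorem~\ref{thm:upper}). This contains the upper bounds of \cite{MP} for known and for unknown $D$. As in \cite{BNN}, one may replace $\ell$ by the smallest label within distance $O(D)$ of the starting nodes.
\item In the canonical line, they can meet in time $O(D)$ (Corollary~\ref{cor:canon}).
\item In arbitrary labeled lines, time $\Omega(D\log^*\ell)$ is necessary, even with known $D$, simultaneous wake-up and a common orientation (Theorem~\ref{thm:lower}).
\end{itemize}
The bounds are due to \cite{MP,BNN}. Our contribution is the proof, which uses no external result. We make no attempt to keep the constants small.

Two ideas shorten the upper bound. The first is to run the Cole--Vishkin rule on the minima of windows of length $R$. A sliding minimum cannot fall and then rise within fewer than $R$ steps. This one property makes the rule break symmetry at scale $R$ directly, with no passage through smaller scales. The second idea is to make the timetable independent of the labels, by trying every way of splitting a time budget between the scale and the number of iterations. The agents then never drift apart in their schedules, and the delay is handled in a few lines.

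\subsection{Related work}

Deterministic rendezvous is surveyed in \cite{Pe}. For labeled agents in anonymous rings, with simultaneous start, the optimal time is proportional to $D$ times the logarithm of the smaller label \cite{DFKP}. Agents that know their positions and start simultaneously were studied in \cite{CCGKM}.

Miller and Pelc \cite{MP} develop a version of the Cole--Vishkin algorithm \cite{CV} in which nodes with small labels stop early. They use it to $3$-colour the nodes spaced $D$ apart, and turn the colours into patterns of searching and waiting. For unknown $D$ they try every value. The phase lengths then depend on the starting labels, which leads to a long case analysis.

The closest work, and the simplest earlier proof known to us, is that of Bourreau, Narayanan and Nolin \cite{BNN}. The idea of using a sparse, locally computable set of landmarks at geometrically growing scales is theirs. They obtain the landmarks as a ruling set, by repeated maximal independent set computations at doubling distances, and then build an early-stopping version of this construction. They also colour the landmarks, derive searching and waiting patterns from the colours, and add a routine that turns edge crossings into meetings. Their analysis treats agents in equal and in different phases separately. Our proof needs none of these steps.

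The ingredients of our recurrence are classical. Recording the position and value of the first differing bit is the rule of \cite{CV}. Applying it to self-delimiting codes, so that the result is small whenever one argument is small, is done in \cite{MP}. We use the gamma code of Elias \cite{El}, which also preserves order. The way we use monotonicity is borrowed from the Erd\H{o}s--Hajnal stepping-up lemma (see \cite{GRS}). Sliding minima are familiar from winnowing and minimizers \cite{SWA,RHHMY}. In string algorithms, window minima and the Cole--Vishkin rule serve as randomized and deterministic ways to select positions consistently \cite{BGP}. We are not aware of an earlier construction that iterates the two together.

Our lower bound follows \cite{MP} in treating behaviours as colours and in stretching nodes into blocks of length $D$. Recording a trajectory only coarsely, as in the ring lower bound of \cite{DFKP}, lets us apply Linial's argument \cite{Li,LS} directly. This removes the colour reduction and the simulation of distance $D$ by distance $1$ used in \cite{MP}.

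\subsection{Roadmap}

Section~\ref{sec:tools} states the two tools. Section~\ref{sec:upper} gives the rendezvous algorithm and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:landmarks} constructs the landmarks, and Section~\ref{sec:conclusion} concludes.

%--------------------------------------------------
\section{Tools}\label{sec:tools}
%--------------------------------------------------

The first tool is used for the upper bound. It is proved in Section~\ref{sec:landmarks}.

\begin{proposition}\label{prop:landmarks}
For all integers $R,k\ge1$, one can define in every labeled line a set $M(R,k)$ of nodes, called \emph{landmarks}, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Whether $z\in M(R,k)$ can be computed from $R$, $k$ and the labeled neighbourhood of $z$ of radius $(k+1)R$. No orientation is needed.
\item Any $R$ consecutive nodes contain at most $124$ landmarks.
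\item Every node $u$ with $\log^*\lambda(u)\le k$ is at distance less than $R$ from a landmark.
\end{enumerate}
\end{proposition}

The second tool is the combinatorial core of Linial's lower bound \cite{Li}. We include the standard proof, as presented in \cite{LS}.

\begin{proposition}\label{prop:shift}
Let $m\ge1$, $c\ge0$ and $N>\tow(c+m-1)$ be integers. If the increasing $m$-tuples from $\{1,\dots,N\}$ are coloured with at most $\tow(c)$ colours, then there are $n_0<\dots<n_m$ such that $(n_0,\dots,n_{m-1})$ and $(n_1,\dots,n_m)$ have the same colour.
\end{proposition}

\begin{proof}
For $m=1$ this is the pigeonhole principle. For $m>1$, assign to each increasing $(m-1)$-tuple the set of colours of its extensions by one larger element. At most $\tow(c+1)$ sets occur. By induction on $m$, there are $n_0<\dots<n_{m-1}$ such that $(n_0,\dots,n_{m-2})$ and $(n_1,\dots,n_{m-1})$ receive the same set. The colour of $(n_0,\dots,n_{m-1})$ belongs to the first set, hence to the second, and this supplies $n_m$.
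\end{proof}

%--------------------------------------------------
\section{Arbitrary lines with unknown initial distance}\label{sec:upper}
%--------------------------------------------------

\subsection{Algorithm description}

Let $B=256$. Algorithm \rvalg\ works in phases indexed by $T=1,2,4,\dots$. A phase begins with an exploration and continues with a series of \emph{trials}. In a trial, the agent walks to the smallest-labeled landmark within a given radius, waits there, and returns. We call its starting node \emph{home}.

\begin{algorithm}[ht]
\small
\caption{\rvalg, executed until the agents meet}\label{alg:rv}
\begin{algorithmic}[1]
\For{$T=1,2,4,\dots$} \Comment{phase}
  \State walk $4BT$ steps one way, $8BT$ steps the other way, and $4BT$ steps back home
  \For{$s=1,2,4,\dots,T$}
    \State $R\gets Bs$, \quad $k\gets T/s$
    \For{$j=1,2,\dots,B$} \Comment{trial}
      \State $z\gets$ the smallest-labeled node of $M(R,k)$ within distance $R+js$ of home
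      \Statex \hspace{6.5em}(or home itself, if there is no such node)
      \State walk to $z$ and wait until $3R$ rounds of the trial have elapsed
      \State walk home and wait until $5R$ rounds of the trial have elapsed
    \EndFor
  \EndFor
\end{algorithmic}
\end{algorithm}

Each walk in a trial has length at most $R+js\le2R$, so it fits in the time allowed. By Proposition~\ref{prop:landmarks}(a), the \emph{target} $z$ is determined by the labels within distance $2R+(k+1)R\le4kR=4BT$ of home. The agent has just read all of them.

\subsection{Algorithm analysis}

Phase $T$ lasts exactly $16BT+5B^2(2T-1)$ rounds, which is at most $KT$ for $K=11B^2$. Hence an agent completes phase $T$ within $2KT$ rounds of waking up. No duration depends on the labels, so the later agent begins each trial exactly $\tau$ rounds after the earlier one.

\begin{lemma}\label{lem:agree}
Consider the $B$ trials with given values of $T$ and $s$. Suppose that $D\le s$, and that some landmark of $M(R,k)$ is within distance $R+s$ of both starting nodes. Then the agents have the same target in one of these trials.
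\end{lemma}

\begin{proof}
Let $x<y$ be the starting nodes and put $r_j=R+js$. Since $y-x\le s$, a node within distance $r_j$ of exactly one of $x,y$ lies in
\[
[x-r_j,\;x-r_j+s)\ \cup\ (y+r_j-s,\;y+r_j].
\]
For $j=1,\dots,B$, these sets partition $[x-2R,x-R)\cup(y+R,y+2R]$. By Proposition~\ref{prop:landmarks}(b), this union contains at most $248<B$ landmarks, so one of the sets contains none. For that $j$, both agents choose from the same nonempty set of landmarks, and hence choose the same node.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $u$ be any node, and let $\Delta$ be its distance from the farther of the two starting nodes. For any delay, Algorithm \rvalg\ achieves rendezvous in time $O(\Delta\cdot\max\{1,\log^*\lambda(u)\})$. In particular, taking $u$ to be a starting node, the time is $O(D\log^*\ell)$.
\end{theorem}

\begin{proof}
Note that $D\le2\Delta$. The first phase with $T\ge D$ has $T<2D$, so the earlier agent visits the other starting node within $4KD$ rounds. If $\tau\ge4KD$, it finds the other agent there and we are done. Assume that $\tau<4KD$.

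Let $s$ and $k$ be the least powers of two with
\[
s\ge\max\{D,\Delta,\tau\}\qquad\text{and}\qquad k\ge\max\{1,\log^*\lambda(u)\}.
\]
Then $s=O(\Delta)$. Consider the trials with this $s$ in phase $T=sk$. By Proposition~\ref{prop:landmarks}(c), some landmark of $M(R,k)$ is within distance $R$ of $u$, and hence within distance $R+s$ of both starting nodes. By Lemma~\ref{lem:agree}, the agents have a common target in one of these trials.

Suppose that the earlier agent begins that trial at time $t$. It is at the target throughout $[t+2R,\,t+3R]$, and the later agent is there throughout $[t+\tau+2R,\,t+\tau+3R]$. Since $0\le\tau\le R$, both are there at time $t+3R$. This time is at most $2KT=O(\Delta k)$.
\end{proof}

\subsection{The canonical line}

\begin{corollary}\label{cor:canon}
In the canonical line, rendezvous can be achieved in time $O(D)$, for any delay and without knowledge of $D$.
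\end{corollary}

\begin{proof}
Run \rvalg\ with $M(R,k)$ replaced by the set of nodes whose distance from the smallest-labeled node is a multiple of $R$. The agents know this set. It satisfies Proposition~\ref{prop:landmarks}(b), and it satisfies (c) for every node, whatever its label. So the proof of Theorem~\ref{thm:upper} applies with $u$ a starting node and $k=1$.
\end{proof}

\subsection{Extending to other graphs}

As in \cite{MP,BNN}, a small modification gives time $O(\min\{n,D\log^*\ell\})$ in lines and cycles with $n$ nodes. An agent doubles every label it reads. On reaching an endpoint, it imagines that the line continues with labels $1,3,5,\dots$, and it waits at the endpoint whenever \rvalg\ would place it on an imaginary node. As soon as it knows the whole graph, it goes to the smallest label and stays there.

Each agent visits every node and learns the graph within $O(n)$ rounds of waking up. So either the earlier agent finds the other asleep, or $\tau=O(n)$. In both cases the time is $O(n)$. Now let $t=O(D\log^*\ell)$, with $t\ge D$, be the bound of Theorem~\ref{thm:upper} for starting labels at most $2\ell$. If $n\le3t+1$, the bound $O(n)$ suffices. Otherwise, the nodes within distance $t$ of the starting nodes form a proper subpath, containing at most one endpoint of the graph. For $t$ rounds, both agents then simulate \rvalg\ on a common infinite labeled line, and a meeting in that line gives a real one.

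%--------------------------------------------------
\section{Arbitrary lines with known initial distance: lower bound}\label{sec:lower}
%--------------------------------------------------

The algorithm in this section may depend on $D$. The agents wake up simultaneously, and port $1$ leads to the right at every node.

\begin{theorem}\label{thm:lower}
Let $D\ge1$, $h\ge0$ and $N>\tow(3h+3)$ be integers. For every deterministic algorithm, there are a labeled line and two starting nodes at distance $D$, with labels in $(N,2N]$, from which the agents do not meet within $hD$ rounds. Consequently, rendezvous requires time $\Omega(D\log^*\ell)$ in the worst case.
\end{theorem}

\begin{proof}
For $1\le n\le N$, let \emph{block} $n$ be a path of $D$ nodes labeled $N+n,\,2N+n,\dots,DN+n$ from left to right. Different blocks have no label in common.

Given an increasing tuple $(n_0,\dots,n_{2h})$, concatenate its blocks and start a single agent at the leftmost node of block $n_h$. For $hD$ rounds it cannot leave these blocks, so its displacement $p(t)$ at each time $t\le hD$ is determined by the tuple. Put $s=\lceil D/3\rceil$, and colour the tuple by the sequence
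\[
\lfloor p(is)/s\rfloor,\qquad 0\le i\le hD/s .
\]
This sequence starts with $0$ and has at most $3h$ further terms, each differing from the previous one by at most $1$. So there are at most $27^h\le\tow(h+3)$ colours.

By Proposition~\ref{prop:shift} with $m=2h+1$ and $c=h+3$, there are $n_0<\dots<n_{2h+1}$ such that $(n_0,\dots,n_{2h})$ and $(n_1,\dots,n_{2h+1})$ have the same colour. Concatenate these $2h+2$ blocks and complete the line with unused labels. Start the agents at the leftmost nodes of blocks $n_h$ and $n_{h+1}$, which are at distance $D$. At times up to $hD$ that are multiples of $s$, their displacements differ by at most $s-1$. Every time $t\le hD$ comes at most $s-1$ rounds after such a multiple. So at time $t$ the displacements differ by at most $3(s-1)<D$, and the agents do not meet.

Finally, for any $N$ with $\log^*N\ge4$, we may take $h=\lfloor(\log^*N-4)/3\rfloor$. Then $\log^*\ell\le\log^*N+1\le3h+7$, so the time exceeds $D(\log^*\ell-7)/3$.
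\end{proof}

The instance depends only on $(2h+2)D$ consecutive nodes. Concatenating the instances for a rapidly growing sequence of values of $N$ therefore gives a single line containing hard starting pairs with arbitrarily large $\ell$. For the same reason, the theorem holds in finite lines and cycles with at least $(2h+2)D$ nodes.

%--------------------------------------------------
\section{The landmark construction}\label{sec:landmarks}
%--------------------------------------------------

It remains to prove Proposition~\ref{prop:landmarks}.

\subsection{Description}

Let $n$ be a positive integer and $b=\lfloor\log n\rfloor$. The \emph{code} of $n$ consists of $b$ ones, a zero, and the last $b$ binary digits of $n$. For example, the codes of $1,2,3,4$ are $0$, $100$, $101$, $11000$. Positions are numbered from the left, starting at $1$. The code preserves order: if $u<v$, then their codes differ at a position present in both, and at the first such position $u$ has $0$ and $v$ has $1$.

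For $u\ne v$, let $c(u,v)=2i+e$, where $i$ is the first position at which the codes of $u$ and $v$ differ, and $e$ is the bit of $u$ there. Let $c(u,u)=\infty$. The code of $u$ has length $2\lfloor\log u\rfloor+1$, so
\begin{equation}\label{eq:shrink}
c(u,v)\le4\lfloor\log u\rfloor+3\qquad\text{whenever }u\ne v.
\end{equation}

Fix $R\ge1$ and an orientation of the line. Starting from $a_0(x)=\lambda(x)$, define
\[
w_j(x)=\min\{a_j(x),\dots,a_j(x+R-1)\},\qquad a_{j+1}(x)=c\bigl(w_j(x),w_j(x+1)\bigr).
\]
Lemma~\ref{lem:main} shows that each $w_j$ is finite, so the recurrence is well defined. We say that $w_j$ \emph{rises} at $x$ if $w_j(x)<w_j(x+1)$, that it \emph{falls} at $x$ if $w_j(x)>w_j(x+1)$, and that it \emph{changes} at $x$ in either case.

A node $z$ is \emph{marked} if $w_k$ changes at $z$ and $w_k(z)<32$. The set $M(R,k)$ consists of the nodes that are marked for at least one of the two orientations.

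\subsection{Analysis}

We first show that a sliding minimum has no narrow valleys.

\begin{lemma}\label{lem:valley}
If $w_j$ falls at $x$ and rises at $y>x$, then $y-x\ge R$.
\end{lemma}

\begin{proof}
The fall means that the entry $a_j(x+R)$, which enters the window, is smaller than all entries in $[x,x+R)$. The rise means that the entry $a_j(y)$, which leaves the window, is smaller than all entries in $(y,y+R]$. If $x<y<x+R$, then each of these two entries is smaller than the other, which is impossible.
\end{proof}

The next lemma is the heart of the proof: the values shrink, but long constant stretches never appear.

\begin{lemma}\label{lem:main}
For every $j\ge0$ and every node $x$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w_j(x)$ is finite, and $w_j$ changes at some node of $[x,x+R)$;
\item $w_{j+1}(x)\le4\lfloor\log w_j(x)\rfloor+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
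First, (i) implies (ii) for the same $j$. Indeed, let $z$ be the first node of $[x,x+R)$ at which $w_j$ changes. Then $w_j(z)=w_j(x)$ and $w_{j+1}(x)\le a_{j+1}(z)$, so (ii) follows from \eqref{eq:shrink}.

We prove (i) by induction on $j$. Finiteness is clear for $j=0$, and follows from (ii) for $j-1$ otherwise. Suppose that $w_j(x)=\dots=w_j(x+R)=\gamma$. Choose $p\in[x,x+R)$ with $a_j(p)=\gamma$. Since $w_j(p+1)=\gamma$, there is $q\in(p,p+R]$ such that
\[
a_j(p)=a_j(q)=\gamma\qquad\text{and}\qquad a_j(z)\ge\gamma\ \text{ for all }z\in[p,q].
\]
For $j=0$ this is impossible, because labels are distinct.

For $j>0$, write $\gamma=2i+e$ with $e\in\{0,1\}$, and consider the codes of $w_{j-1}(p),\dots,w_{j-1}(q+1)$. The first has an $i$th bit, and any two consecutive ones are equal or first differ at a position at least $i$. Hence they all have an $i$th bit, and they all agree in the first $i-1$ bits. The $i$th bit switches from $e$ to $1-e$ both at $p$ and at $q$, so it switches back at some $z$ with $p<z<q$. As the code preserves order, a switch from $0$ to $1$ is a rise of $w_{j-1}$, and a switch from $1$ to $0$ is a fall. Thus $w_{j-1}$ either falls at $p$ and rises at $z$, or falls at $z$ and rises at $q$. Both $z-p$ and $q-z$ are less than $R$, contradicting Lemma~\ref{lem:valley}.
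\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:landmarks}]
(a) The value $w_0(z)$ is determined by the labels in $[z,z+R)$, and $w_{j+1}(z)$ by the values of $w_j$ in $[z,z+R]$. Hence the labels in $[z,z+(k+1)R]$ determine whether $z$ is marked. The definition of $M(R,k)$ is symmetric in the two orientations.

(b) Fix an orientation. By Lemma~\ref{lem:valley}, among $R$ consecutive nodes all rises of $w_k$ precede all its falls. So the values of $w_k$ at the rises are distinct, and so are its values at the falls. At most $2\cdot31$ of these nodes are therefore marked, and the two orientations together give at most $124$.

(c) Fix an orientation. If $n<32\tow(h+1)=2^{5+\tow(h)}$, then
\[
4\lfloor\log n\rfloor+3\le4\tow(h)+19<32\tow(h).
\]
We have $w_0(u)\le\lambda(u)<32\tow(k)$, so $k$ applications of Lemma~\ref{lem:main}(ii) give $w_k(u)<32\tow(0)=32$. By Lemma~\ref{lem:main}(i), there is a first node $z\in[u,u+R)$ at which $w_k$ changes. It has $w_k(z)=w_k(u)<32$, so it is marked.
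\end{proof}

%--------------------------------------------------
\section{Conclusion}\label{sec:conclusion}
%--------------------------------------------------

One algorithm gives the optimal rendezvous time in all three scenarios of \cite{MP}: $\Theta(D)$ in the canonical line, and $\Theta(D\log^*\ell)$ in arbitrary labeled lines, whether or not $D$ is known. The symmetry breaking rests on Lemma~\ref{lem:valley}, which uses the linear order of the nodes. It would be interesting to find a substitute for that lemma in labeled grids or trees.

\begin{thebibliography}{99}

\bibitem{BGP}
Or Birenzwige, Shay Golan, and Ely Porat.
\newblock Locally consistent parsing for text indexing in small space.
\newblock In {\em Proc. SODA}, 2020. arXiv:1812.00359.

\bibitem{BNN}
Yann Bourreau, Ananth Narayanan, and Alexandre Nolin.
\newblock Optimal deterministic rendezvous in labeled lines.
\newblock In {\em Proc. STACS}, volume 364 of {\em LIPIcs}, article 18, 2026. arXiv:2505.04564.

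\bibitem{CV}
Richard Cole and Uzi Vishkin.
\newblock Deterministic coin tossing with applications to optimal parallel list ranking.
\newblock {\em Information and Control}, 70(1):32--53, 1986.

\bibitem{CCGKM}
Andrew Collins, Jurek Czyzowicz, Leszek G\k{a}sieniec, Adrian Kosowski, and Russell Martin.
\newblock Synchronous rendezvous for location-aware agents.
\newblock In {\em Proc. DISC}, volume 6950 of {\em LNCS}, pages 447--459, 2011.

\bibitem{DFKP}
Anders Dessmark, Pierre Fraigniaud, Dariusz~R. Kowalski, and Andrzej Pelc.
\newblock Deterministic rendezvous in graphs.
\newblock {\em Algorithmica}, 46(1):69--96, 2006.

\bibitem{El}
Peter Elias.
\newblock Universal codeword sets and representations of the integers.
\newblock {\em IEEE Transactions on Information Theory}, 21(2):194--203, 1975.

\bibitem{GRS}
Ronald~L. Graham, Bruce~L. Rothschild, and Joel~H. Spencer.
\newblock {\em Ramsey Theory}.
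\newblock Wiley, second edition, 1990.

\bibitem{LS}
Juhana Laurinharju and Jukka Suomela.
\newblock Linial's lower bound made easy.
\newblock arXiv:1402.2552, 2014.

\bibitem{Li}
Nathan Linial.
\newblock Locality in distributed graph algorithms.
\newblock {\em SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem{MP}
Avery Miller and Andrzej Pelc.
\newblock Fast deterministic rendezvous in labeled lines.
\newblock In {\em Proc. DISC}, volume 281 of {\em LIPIcs}, pages 29:1--29:22, 2023.
\newblock Full version: arXiv:2311.12976 and {\em Distributed Computing}, 2025.

\bibitem{Pe}
Andrzej Pelc.
\newblock Deterministic rendezvous algorithms.
\newblock In {\em Distributed Computing by Mobile Entities}, volume 11340 of {\em LNCS}, pages 423--454. Springer, 2019.

\bibitem{RHHMY}
Michael Roberts, Wayne Hayes, Brian~R. Hunt, Stephen~M. Mount, and James~A. Yorke.
\newblock Reducing storage requirements for biological sequence comparison.
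\newblock {\em Bioinformatics}, 20(18):3363--3369, 2004.

\bibitem{SWA}
Saul Schleimer, Daniel~S. Wilkerson, and Alex Aiken.
\newblock Winnowing: local algorithms for document fingerprinting.
\newblock In {\em Proc. SIGMOD}, pages 76--85, 2003.

\end{thebibliography}

\end{document}
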